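# A short proof of the product Hilton–Milner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Wang proved that for $n\ge 4k$ and $k\ge 8$, the product of the sizes of two non-trivial cross-intersecting families of $k$-subsets of $[n]$ is at most the square of the Hilton–Milner bound. We prove this from first principles, by a count, a shifting lemma and a reflection of lattice paths. A short supplement, which uses the Kruskal–Katona theorem, extends the proof to all $n\ge 2k\ge 4$.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. A family is *non-trivial* if every point is avoided by some member. Two families are *cross-intersecting* if every member of one meets every member of the other. Throughout, $n\ge 2k$, families consist of $k$-subsets of $[n]$ unless stated otherwise, and
$$
h=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1,\qquad d=\binom{n-2}{k-2}.
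$$
Here $\binom ab=0$ if $b<0$ or $b>a$. Note that exactly $h-1$ of the $k$-sets contain $1$ and meet $[2,k+1]$.

Hilton and Milner [10] showed that $h$ is the maximum size of a non-trivial intersecting family. For $k\ge 8$, the following is the main theorem of Frankl and Wang [7].

**Theorem 1.** *Let $k\ge 4$ and $n\ge 4k$. If $\mathcal F$ and $\mathcal G$ are non-trivial and cross-intersecting, then $|\mathcal F||\mathcal G|\le h^2$.*

### Previous proofs

- The proof in [7] uses the Kruskal–Katona theorem to restrict the two sizes. Its longest part is a case analysis of "shift-resistant" pairs, for which shifting destroys non-triviality.
- Frankl and Wang [8] later covered $2k<n\le 4k$ for $k\ge8$. They use results of [7], the Hilton–Milner theorem, a diversity theorem and some direct computation. Frankl [5] settled $k=3$.
- Huang [11] proved the bound for all $n\ge 2k\ge 6$ and found the extremal pairs. The proof uses the Kruskal–Katona theorem, diversity, and the generalized shifts of Huang and Kupavskii.
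- Wu and Zhang [15] solved the problem for two different uniformities, including the equality cases. They prove a restricted version of the Kruskal–Katona theorem, and a separate structure theorem and product bound for shift-resistant pairs.

### What is new

The contribution of this paper is the proof. Sections 2–4 prove Theorem 1 without quoting any result. In particular, they use neither the Kruskal–Katona theorem nor the Hilton–Milner theorem, and there is no shift-resistant case. The proof splits at the size $d+1$.

1. If one family has at most $d+1$ members, a direct count gives the product bound (Lemma 2).
2. Every non-trivial family with at least $d+2$ members can be shifted so that it contains all $k$-subsets of a $(k+1)$-set (Lemma 3). No intersection property is needed for this.
3. If both families have at least $d+2$ members, a reflection then gives the stronger bound $|\mathcal F|+|\mathcal G|\le 2h$ (Proposition 7).

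The first two steps are the new ingredients. Section 5, which is not needed for Theorem 1, recovers the product bound in the full range. We do not treat equality cases or unequal uniformities.

Several ideas are borrowed. The count refines the branching argument of Erdős and Lovász [2]. Shifting comes from [1]; see [4]. Protecting non-triviality by the $k$-subsets of a $(k+1)$-set is a device from shifting proofs of the Hilton–Milner theorem [6]. The walk method and Lemma 5 are Frankl's [3, 4]. Lemma 6 uses the injection from Frankl's proof of the Hilton–Milner theorem [16] (see also [12]). It is a slightly sharper form of the argument for Proposition 4.1 of [7].

## 2. Counting

**Lemma 2.** *Let $k\ge4$. If $\mathcal F$ and $\mathcal G$ are cross-intersecting and $\mathcal F$ is non-trivial, then $(d+1)|\mathcal G|\le h^2$.*

*Proof.* Put $a_i=\binom{n-2-i}{k-2}$ for $0\le i\le 2k-2$. Fix $\{x_0,\dots,x_{k-1}\}\in\mathcal F$, and for each $i<k$ choose $F_i\in\mathcal F$ avoiding $x_i$.

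Each $G\in\mathcal G$ has a least index $i$ with $x_i\in G$. Then $G\setminus\{x_i\}$ is a $(k-1)$-subset of $[n]\setminus\{x_0,\dots,x_i\}$ that meets $F_i$. The number of such subsets is at most
$$
\binom{n-1-i}{k-1}-\binom{n-1-i-k}{k-1}=a_i+a_{i+1}+\dots+a_{i+k-1},
$$
by Pascal's rule. Hence
$$
|\mathcal G|\le\sum_{i,j=0}^{k-1}a_{i+j},\qquad\text{while}\qquad h=1+\sum_{i=0}^{k-1}a_i. \tag{1}
$$

Let $b_0=a_0+1=d+1$, and let $b_i=a_i$ for $i\ge1$. The ratios $b_i/b_{i+1}$ are non-decreasing as long as they are defined. Indeed, for $i\ge1$ the ratio is $1+\frac{k-2}{n-k-i}$. Also $a_1\ge\binom{n-3}{2}\ge\binom{n-k}{2}$ and $k-2\ge2$, so
$$
\frac{b_0}{b_1}=1+\frac{k-2}{n-k}+\frac1{a_1}\le 1+\frac{k-2}{n-k-1}=\frac{b_1}{b_2}.
$$
It follows that $b_0b_{i+j}\le b_ib_j$, this being trivial when $b_{i+j}=0$. By (1),
$$
(d+1)|\mathcal G|\le\sum_{i,j=0}^{k-1}b_0b_{i+j}\le\sum_{i,j=0}^{k-1}b_ib_j=h^2. \qquad\blacksquare
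$$

## 3. Shifting

Write $A-j+i$ for $(A\setminus\{j\})\cup\{i\}$. For distinct points $i,j$, the *shift* $S_{ij}$ acts on a family as follows. Each member $A$ with $j\in A$ and $i\notin A$ is replaced by $A-j+i$, unless that set is already a member. We allow both $i<j$ and $i>j$. A shift preserves the size of the family and the degree of every point other than $i$ and $j$.

Applying the same shift to two families preserves cross-intersection. To see this, suppose that the images of $A$ and $B$ are disjoint. Then exactly one of them has moved, say $A$, and we have $A\cap B=\{j\}$ and $i\notin B$. Since $B$ did not move, $B-j+i$ was in its family. But this set is disjoint from $A$, a contradiction.

A family is *shifted* if it is fixed by all $S_{ij}$ with $i<j$. Equivalently, if it contains $\{y_1<\dots<y_k\}$, then it contains every $\{x_1<\dots<x_k\}$ with $x_r\le y_r$ for all $r$. Repeated shifts with $i<j$ make two families shifted simultaneously, because each change lowers the sum of all elements of all members.

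A *simplex* is the family of all $k$-subsets of a $(k+1)$-set.

**Lemma 3.** *Let $n\ge2k\ge2$. If $\mathcal F$ is non-trivial and $|\mathcal F|\ge d+2$, then some sequence of shifts turns $\mathcal F$ into a family containing a simplex.*

*Proof.* We use induction on $k$. For $k=1$, any two members form a simplex.

Let $k\ge2$. Among the non-trivial families obtainable from $\mathcal F$ by zero or more shifts, take one whose maximum degree is largest. Call it $\mathcal F$ again, and let $x$ be a point of maximum degree. Put
$$
\mathcal L=\{A\setminus\{x\}:x\in A\in\mathcal F\},\qquad \mathcal M=\{B\in\mathcal F:x\notin B\}\ne\emptyset,\qquad C=\bigcap_{B\in\mathcal M}B .
$$
We claim that
$$
B\setminus\{y\}\in\mathcal L\quad\text{whenever } B\in\mathcal M\text{ and }y\in B\setminus C. \tag{2}
$$
Indeed, some member of $\mathcal M$ avoids both $x$ and $y$, so $S_{xy}(\mathcal F)$ is non-trivial. By the choice of $\mathcal F$, this shift cannot raise the degree of $x$. It therefore does not move $B$, which proves (2).

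If $C=\emptyset$, then (2) gives a simplex on $B\cup\{x\}$ for any $B\in\mathcal M$. So let $z\in C$. We check that the induction hypothesis applies to $\mathcal L$, on the ground set $[n]\setminus\{x\}$.

*$\mathcal L$ is large enough.* We have $|\mathcal M|\le\deg z\le\deg x=|\mathcal L|$. Also $d>2\binom{n-3}{k-3}$, since $n\ge2k$. Hence $|\mathcal L|\ge|\mathcal F|/2>\binom{n-3}{k-3}+1$.

*$\mathcal L$ is non-trivial.* Suppose that $u$ lies in all its members. Then $|\mathcal L|\le d$, so $|\mathcal M|\ge2$, and there are $B\in\mathcal M$ and $y\in B\setminus C$. By (2), $u\in B$. Thus $\deg u\ge|\mathcal L|+1>\deg x$, a contradiction.

By induction, after shifts not involving $x$, the family $\mathcal L$ contains all $(k-1)$-subsets of some $k$-set $Y$ with $x\notin Y$. Such shifts act on $\mathcal L$ and $\mathcal M$ separately, so $\mathcal M$ remains non-empty.

If $Y\notin\mathcal M$, take $B\in\mathcal M$ with $|B\cap Y|$ largest, and apply $S_{ij}$ with $i\in Y\setminus B$ and $j\in B\setminus Y$. This moves no subset of $Y$, and afterwards $B-j+i\in\mathcal M$. Repeating this step, we reach $Y\in\mathcal M$. The family now contains the simplex on $Y\cup\{x\}$. $\blacksquare$

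**Corollary 4.** *Let $k\ge2$. Let $\mathcal F,\mathcal G$ be non-trivial and cross-intersecting, with $|\mathcal F|,|\mathcal G|\ge d+2$ and $|\mathcal F|+|\mathcal G|>2h$. Then there are shifted cross-intersecting families of the same sizes that both contain $\binom{[k+1]}{k}$. Every member of either new family has at least two points in $[k+1]$.*

*Proof.* Say $|\mathcal G|>h$. Apply to both families the shifts that Lemma 3 provides for $\mathcal F$. Relabel the points so that the simplex is $\binom{[k+1]}k$. Then make both families shifted by shifts $S_{ij}$ with $i<j$, which do not disturb this simplex.

Every member of $\mathcal G$ now meets $[2,k+1]$, so at most $h-1$ members contain $1$. Hence some member avoids $1$. By shiftedness, $\mathcal G$ contains $[2,k+1]$, and so it contains the whole simplex. Finally, a set with at most one point in $[k+1]$ is disjoint from some member of the simplex. $\blacksquare$

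## 4. Reflection

The *walk* of a set $A$ is
$$
w_A(t)=2|A\cap[t]|-t\qquad(0\le t\le n).
$$
It starts at $0$, steps up at the elements of $A$, and steps down elsewhere. For a $k$-set it ends at $2k-n\le0$. We say that $A$ *returns* if $w_A(t)=0$ for some $t\ge1$. Replacing $A$ by the symmetric difference $A\triangle[t]$ reflects the first $t$ steps of the walk.

**Lemma 5.** *Let $\mathcal A$ be shifted, and let the $k$-set $B$ meet every member of $\mathcal A$.*

*(a) For each $A\in\mathcal A$ there is a $t$ with $w_A(t)+w_B(t)\ge2$.*

*(b) If $B$ does not return, then the walk of each $A\in\mathcal A$ reaches height $3$, and $|\mathcal A|\le\binom n{k-3}$.*

*Proof.* (a) Otherwise some $A\in\mathcal A$ satisfies $|A\cap[t]|+|B\cap[t]|\le t$ for all $t$. Choose such an $A$ with $|A\cap B|$ least, and let $j=\min(A\cap B)$. The inequality at $t=j$ shows that some $i<j$ lies in neither set.

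The set $A'=A-j+i\in\mathcal A$ satisfies the same inequalities. For $t\ge j$ the counts are unchanged, and for $t<j$ the sets $A'$ and $B$ are disjoint within $[t]$. But $|A'\cap B|<|A\cap B|$, a contradiction.

(b) Here $w_B(t)\le-1$ for all $t\ge1$, so by (a) each $w_A$ reaches $3$. Let $t$ be the first time it does so. Then $A\triangle[t]$ has $k-3$ elements, and its walk first reaches $-3$ at time $t$. Thus $A\triangle[t]$ determines $t$, and hence $A$. $\blacksquare$

**Lemma 6.** *Let $\mathcal A,\mathcal B$ be cross-intersecting families whose members all have at least two points in $[k+1]$. Suppose that $\mathcal A$ is shifted and its members contain $1$, and that the members of $\mathcal B$ avoid $1$ and return. Then $|\mathcal A|+|\mathcal B|\le h$.*

*Proof.* For $B\in\mathcal B$, let $t$ be the last zero of $w_B$, and put $\varphi(B)=B\triangle[t]$. This is a $k$-set containing $1$. Its walk equals $-w_B$ up to time $t$. After time $t$ it equals $w_B$, which is negative there.

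The two walks have the same last zero, so $\varphi$ is injective. Their sum is never positive, so $\varphi(B)\notin\mathcal A$ by Lemma 5(a).

Suppose that $\varphi(B)$ is disjoint from $[2,k+1]$. If $t\le k$, then $B\cap[k+1]=[2,t]$, and $w_B(t)=0$ forces $t=2$. This is impossible, because $B$ has at least two points in $[k+1]$. So $t\ge k+1$, and then $B=[2,k+1]$.

Thus $\mathcal A$ and $\varphi(\mathcal B\setminus\{[2,k+1]\})$ are disjoint families of $k$-sets that contain $1$ and meet $[2,k+1]$. There are only $h-1$ such sets. $\blacksquare$

For a family $\mathcal F$, let $\mathcal F^1$ consist of the members containing $1$, and let $\mathcal F^0$ consist of the others. If $\mathcal F$ is shifted, then so is $\mathcal F^1$.

**Proposition 7.** *Let $k\ge2$ and $n\ge4k$. If $\mathcal F,\mathcal G$ are non-trivial and cross-intersecting, and $|\mathcal F|,|\mathcal G|\ge d+2$, then $|\mathcal F|+|\mathcal G|\le2h$.*

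*Proof.* Suppose not, and replace the families by those of Corollary 4. We have
$$
\frac1d\binom n{k-3}=\frac{(k-2)\,n(n-1)}{(n-k+1)(n-k+2)(n-k+3)}. \tag{3}
$$
This is at most $kn^2/(n-k)^3\le 16/27$, so both families have more than $\binom n{k-3}$ members. By Lemma 5(b), every member of either family returns. Lemma 6 now gives
$$
|\mathcal F^1|+|\mathcal G^0|\le h\qquad\text{and}\qquad|\mathcal G^1|+|\mathcal F^0|\le h .
$$
Adding these gives a contradiction. $\blacksquare$

**Proof of Theorem 1.** Say $|\mathcal F|\le|\mathcal G|$. If $|\mathcal F|\le d+1$, apply Lemma 2. Otherwise Proposition 7 gives $|\mathcal F||\mathcal G|\le\frac14(|\mathcal F|+|\mathcal G|)^2\le h^2$. $\blacksquare$

*Remark.* For $k\ge3$, the threshold $d+2$ in Proposition 7 is best possible, as the two-point construction in [15] shows. Let $\mathcal F$ consist of $[3,k+2]$ and all $k$-sets containing $\{1,2\}$. Let $\mathcal G$ consist of all $k$-sets meeting both $\{1,2\}$ and $[3,k+2]$. Then $|\mathcal F|=d+1$ and $|\mathcal F|+|\mathcal G|=2h-1+\binom{n-k-2}{k-2}>2h$.

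## 5. Supplement: the full range

Here we quote one classical result, which is Hilton's form [9] of the Kruskal–Katona theorem [13, 14]. In the lexicographic order, $A$ precedes $B$ if $\min(A\triangle B)\in A$.

**Hilton's lemma.** *Let $X$ be a finite ordered set with $|X|>a+b$. If $\mathcal A\subseteq\binom Xa$ and $\mathcal B\subseteq\binom Xb$ are cross-intersecting, then so are the lexicographically first $|\mathcal A|$ members of $\binom Xa$ and the lexicographically first $|\mathcal B|$ members of $\binom Xb$.*

Our two applications of this lemma follow ideas from [8] and from Proposition 5.1 of [7], respectively.

**Theorem 8** (Huang [11] for $k\ge3$)**.** *The conclusion of Theorem 1 holds for all $n\ge2k\ge4$.*

*Proof.* Suppose first that one family, say $\mathcal F$, has at most $d+1$ members. Lemma 2 covers $k\ge4$, and the count (1) is valid for all $k\ge2$. For $k=2$ it gives $|\mathcal F||\mathcal G|\le2\cdot4<9=h^2$.

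For $k=3$ we have $d+1=n-1$ and $h=3n-8$, and (1) gives $|\mathcal G|\le9(n-4)$. If the members of $\mathcal F$ are pairwise disjoint, then $|\mathcal F||\mathcal G|\le3n(n-4)<h^2$. Otherwise we can arrange that $x_0\in F_1$ in the proof of (1). This removes the term $a_3=n-5$ from the count for $i=1$, so $|\mathcal F||\mathcal G|\le(n-1)(8n-31)<h^2$.

We may now assume that $|\mathcal F|,|\mathcal G|\ge d+2$, that $|\mathcal F|+|\mathcal G|>2h$, and that the families are as in Corollary 4. If all members of both families returned, Lemma 6 would give $|\mathcal F|+|\mathcal G|\le2h$. So, by symmetry, assume that some member of $\mathcal G$ does not return. In particular, $n>2k$.

By Lemma 5(b), $d<|\mathcal F|\le\binom n{k-3}$, and every member of $\mathcal F$ reaches height $3$ and therefore returns. Lemma 6 gives $|\mathcal G^1|+|\mathcal F^0|\le h$, and so
$$
|\mathcal F^1|+|\mathcal G^0|>h. \tag{4}
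$$

*Step 1: $|\mathcal F|\le2d$.* Suppose that $|\mathcal F^1|>d$. Let $\mathcal A$ consist of the first $|\mathcal F^1|$ $k$-sets containing $1$, and let $\mathcal B$ consist of the first $|\mathcal G^0|$ $k$-subsets of $[2,n]$. These families are cross-intersecting, by Hilton's lemma on $[2,n]$.

The family $\mathcal A$ is shifted, and it contains $\{1\}\cup[3,k+1]$ and all $k$-sets containing $\{1,2\}$. Hence each member of $\mathcal B$ meets $[3,k+1]$, contains $2$, and so returns at time $2$. Each member of $\mathcal A$ meets $[2,k+1]\in\mathcal B$. Thus Lemma 6 applies and contradicts (4). Therefore $|\mathcal F^1|\le d$.

Now reflect the walk of each $F\in\mathcal F^0$ up to its *first* return. This map is injective. It never lowers the walk, so by shiftedness its image lies in $\mathcal F^1$. Hence $|\mathcal F|\le2|\mathcal F^1|\le2d$.

*Step 2: $|\mathcal F|+|\mathcal G|\le2s$, where $s=\binom{n-1}{k-1}$.* By Hilton's lemma, it suffices to prove this for lexicographic initial segments of these sizes. Both segments contain all $d$ sets containing $\{1,2\}$, so all their members meet $\{1,2\}$.

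Consider the disjointness graph between the $k$-sets meeting $\{1,2\}$ in $\{1\}$ and those meeting it in $\{2\}$. It is bipartite and regular of positive degree, so it has a perfect matching. Hence the sets of the first kind in one segment and of the second kind in the other number at most $\binom{n-2}{k-1}$ together. The total size is therefore at most $2d+2\binom{n-2}{k-1}=2s$.

*Step 3: the product.* Put
$$
\eta=\frac{n-2k+1}{n-1},\qquad\theta=\frac1s\binom{n-k-1}{k-1}.
$$
Since $2d=(1-\eta)s$, Steps 1 and 2 give $|\mathcal F||\mathcal G|\le(1-\eta^2)s^2$. Also $h^2>(1-2\theta)s^2$. So it suffices to prove that $\theta\le\eta^2/2$.

Let $\rho=(k-2)/n$ and $m=n-k+2$. Using (3) and $m^2\ge n$, we get
$$
1<\frac1d\binom n{k-3}=\frac{(k-2)\,n(n-1)}{m(m^2-1)}\le\frac{(k-2)\,n^2}{m^3}=\frac{\rho}{(1-\rho)^3}.
$$
The last expression increases with $\rho$ and equals $1280/1331$ at $\rho=5/16$. Hence $\rho>5/16$. As $n\ge2k+1$, this forces $k\ge7$. Finally,
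$$
\theta=\frac{n-2k+1}{n-1}\cdot\frac{n-2k+2}{n-2}\cdot\prod_{j=3}^{k-1}\Bigl(1-\frac{k-2}{n-j}\Bigr)\le\eta\cdot2\eta\cdot\Bigl(\frac{11}{16}\Bigr)^4<\frac{\eta^2}2. \qquad\blacksquare
$$
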